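\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theor]{Remark}

\title{Hukuhara's problem and singular sets of separately holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(z,w)$ be holomorphic in $w$ for all $z$ and holomorphic in $z$ for all $w$ in a set $E$. We show that this forces $f$ to be holomorphic if and only if $E$ cannot be covered by countably many compact pluripolar sets. For two complex variables and any $E$, we find all possible singular sets of $f$. The answer provides a counterexample to a recently stated converse of Shimoda's theorem.
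\end{abstract}

\section{Introduction}

By Hartogs' theorem~\cite{Har}, a separately holomorphic function is holomorphic. Hukuhara~\cite{Huk} asked how far the hypothesis can be weakened. Take domains $D\subset\C^p$, $G\subset\C^q$ and a subset $E\subset G$, and consider functions $f$ on $D\times G$ such that $f(z,\cdot)$ is holomorphic for all $z\in D$, while $f(\cdot,w)$ is assumed to be holomorphic only for $w\in E$. For which $E$ is every such function holomorphic? For the other $E$, what can its singular set be?

Terada~\cite{Ter1},~\cite{Ter2} proved that it is sufficient for $E$ to be non-pluripolar, and constructed non-holomorphic functions when $E$ is pluripolar of type $F_\sigma$; see also~\cite[Ch. 4]{JP}. In~\cite{Ter1} he describes his condition as almost necessary and sufficient. As far as we know, the case of an arbitrary pluripolar set has not been settled.

The second question has been studied for the bidisc. Shimoda~\cite{Shi} proved that if $E$ has a limit point in $G$, then $f$ is holomorphic outside $S\times G$, where $S\subset D$ is closed and nowhere dense. Atamuratov and Rasulov~\cite{AR} showed that $S\cup\partial D$ is connected. For countable $E$, it is asserted in~\cite{AR} that every closed nowhere dense $S$ with path-connected $S\cup\partial D$ occurs. Imomkulov and Rasulov~\cite[Theor. 3]{IR} assert the same whenever $S\cup\partial D$ is connected.

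We answer the first question in all dimensions, Corollary~\ref{cor-huk}. Terada's condition turns out not to be necessary, Remark~\ref{rmk-example}; the proof of this part is a short reduction to his theorem. Further, let $E$ be a set for which singularities do occur. Under a uniqueness assumption on $E$, we prove that the family of singular sets depends neither on $E$ nor on $G$, and describe it by means of holomorphic hulls in $D$, Theorem~\ref{theor-main}. For $p=q=1$ this leads to a topological answer to the second question for every $E$, Corollary~\ref{cor-plane}. It follows that the existence assertions of~\cite{AR} and~\cite{IR} are false, Theorem~\ref{theor-carpet}, and that no Borel condition on $S$ characterizes singular sets, Proposition~\ref{prop-borel}.

When $q\geqslant 2$, there are sets $E$ that fail our uniqueness assumption without lying in the zero set of a non-zero function holomorphic on $G$. For these we decide whether singularities occur, but we do not describe all singular sets.

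\section{Statement of the main result}

Throughout, $D\subset \C^p$ and $G\subset\C^q$ are arbitrary domains, $p,q\geqslant 1$. Closed subsets of $D$ are closed in the relative topology. We fix compact sets $C_1\subset C_2\subset\ldots\subset D$ whose interiors cover $D$. For $w\in\C^q$, put $|w|:=\max_j|w_j|$.

Given $E\subset G$, denote by $\Hc(D,G,E)$ the space of all functions $f\colon D\times G\to\C$ such that
$$
f(z,\cdot)\in\OO(G)\ \mbox{ for all } z\in D,\qquad f(\cdot,w)\in\OO(D)\ \mbox{ for all } w\in E\,.
$$
No continuity or measurability is assumed. We rely on two known facts. The first one is Terada's theorem,~\cite{Ter1},~\cite{Ter2},~\cite[Ch. 4]{JP}, which for an open set $E$ is due to Hartogs.

\begin{theor}\label{theor-terada}
If $E$ is not pluripolar, then $\Hc(D,G,E)=\OO(D\times G)$.
\end{theor}

Suppose that $f\in\Hc(D,G,E)$ is holomorphic on a product of balls $U\times V$. Then its restriction belongs to $\Hc(U,G,V)$, so $f$ is holomorphic on $U\times G$. Hence the points near which $f$ is not holomorphic form a set $S(f)\times G$ with $S(f)\subset D$ closed. We call $S(f)$ the {\it singular set} of $f$.

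\begin{lemma}\label{lemma-siciak}
Let $L\subset\C^q$ be a compact pluripolar set and let $\varepsilon>0$. Then for arbitrarily large $d$, there is a polynomial $P$ of degree at most $d$ such that
$$
\max_{|w|\leqslant 1}|P(w)|=1,\qquad |P|\leqslant\varepsilon^d\ \mbox{ on } L\,.
$$
\end{lemma}

Indeed, Siciak's extremal function $\sup\{|P|^{1/\deg P}:\deg P\geqslant 1,\ |P|\leqslant 1\mbox{ on }L\}$ of a compact pluripolar set is unbounded on every non-empty open set,~\cite[Sec. 5.1, 5.2]{Kli}. After normalization this gives one pair $(P,d)$, and then $(P^k,kd)$ works for all $k\geqslant 1$.

\medskip

We say that $E$ is {\it $\sigma$-pluripolar} if it is contained in a countable union of compact pluripolar subsets of $\C^q$. We say that $E$ is {\it determining} if there is a domain $G'\Subset G$ such that no non-zero function in $\OO(G')$ vanishes on $E\cap G'$. For $q=1$, this means that $E$ has a limit point in $G$.

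The hull of a compact set $K\subset D$ is the closed subset
$$
\widehat K:=\{z\in D:\ |g(z)|\leqslant\max\nolimits_K|g|\ \mbox{ for all } g\in\OO(D)\}\,,
$$
and the hull of the empty set is empty. Call $S\subset D$ an {\it Osgood set} if there are compact sets $K_1\subset K_2\subset\ldots$ such that
\begin{equation}\label{eq-osgood}
D=\bigcup_{n}K_n,\qquad D\smallsetminus S=\bigcup_n\Int\widehat K_n\,.
\end{equation}
Such a set is closed, and it is nowhere dense by Baire's theorem. The name is explained in Remark~\ref{rmk-osgood}.

\begin{theor}\label{theor-main}
Let $E$ be an arbitrary subset of $G$.
\begin{itemize}
\item[(i)]
If $E$ is not $\sigma$-pluripolar, then every $f\in\Hc(D,G,E)$ is holomorphic.
\item[(ii)]
If $E$ is $\sigma$-pluripolar, then for every Osgood set $S\subset D$, there is $f\in\Hc(D,G,E)$ with $S(f)=S$. Moreover, $f$ can be chosen so that its restriction to $(D\smallsetminus S)\times G$ does not extend holomorphically to any point of $S\times G$.
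\item[(iii)]
If $E$ is determining, then $S(f)$ is an Osgood set for every $f\in\Hc(D,G,E)$.
\end{itemize}
\end{theor}

\begin{corol}\label{cor-huk}
One has $\Hc(D,G,E)=\OO(D\times G)$ if and only if $E$ is not $\sigma$-pluripolar.
\end{corol}
\begin{proof}
We only need a non-empty Osgood set. Choose $c$ such that $S:=D\cap\{\re z_1=c\}$ is non-empty, and let $K_n$ be the part of $C_n$ outside the slab $c-1/n<\re z_1<c$. The projection of $K_n$ to the $z_1$-plane lies in two closed rectangles, one on each side of the corresponding strip. By Runge's theorem, $\widehat K_n$ does not meet the slab. Hence $\Int\widehat K_n$ does not meet $S$, and~\eqref{eq-osgood} follows.
\end{proof}

The three cases of the theorem are treated in Sections~\ref{sect-i},~\ref{sect-ii}, and~\ref{sect-iii}. In Section~\ref{sect-plane} we make the answer explicit for plane domains.

\section{Case $(i)$}\label{sect-i}

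\begin{proof}[Proof of Theorem~\ref{theor-main}(i)]
Fix $f\in\Hc(D,G,E)$ and a ball $U\Subset D$. Let $L_1\subset L_2\subset\ldots$ be compact sets with union $G$, and put
$$
E_n:=\{w\in E\cap L_n:\ |f(z,w)|\leqslant n\ \mbox{ for all } z\in U\}\,.
$$
These sets cover $E$ and have compact closures in $G$. Since $E$ is not $\sigma$-pluripolar, some closure $\overline{E}_n$ is not pluripolar.

Let $w\in\overline{E}_n$ and choose $w_j\in E_n$ tending to $w$. As $f$ is continuous in the second variable, the functions $f(\cdot,w_j)$ tend to $f(\cdot,w)$ pointwise. They are holomorphic and bounded by $n$ on $U$, so $f(\cdot,w)$ is holomorphic on $U$ by Vitali's theorem. Thus $f$ restricts to an element of $\Hc(U,G,\overline{E}_n)$. By Theorem~\ref{theor-terada}, it is holomorphic on $U\times G$, and $U$ was arbitrary.
\end{proof}

Sets of type $F_\sigma$ play a similar role in Lelong's study of the lines on which a formal power series converges,~\cite{Lel}.

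\begin{rmk}\label{rmk-example}
Compact pluripolar sets are nowhere dense, so Theorem~\ref{theor-main}$(i)$ applies to every non-meagre set $E$. Such a set may be pluripolar. Take a dense sequence $a_k\in\C$, $k\geqslant 1$, and put
$$
u(\zeta):=\sum_{k\geqslant 1}2^{-k}\log\frac{|\zeta-a_k|}{1+|a_k|}\,.
$$
Each logarithm is at most $\log(1+|\zeta|)$ and has mean value at least $-\log 2$ on the unit circle. Hence $u$ is subharmonic and $u\not\equiv-\infty$. The set $E=\{w\in G:u(w_1)=-\infty\}$ is a pluripolar dense $G_\delta$ subset of $G$, and $\Hc(D,G,E)=\OO(D\times G)$.
\end{rmk}

\section{Case $(ii)$}\label{sect-ii}

We use a lacunary series in which every term is a product of a function of $z$ that is small on $K_n$ and a polynomial in $w$ that is very small on a part of $E$. Series of this shape are the usual source of examples in this subject, cf.~\cite{Ter1},~\cite{IR}.

\begin{proof}[Proof of Theorem~\ref{theor-main}(ii)]
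If $S$ is empty, take $f=0$. Otherwise, choose non-empty sets $K_n$ as in~\eqref{eq-osgood} and a sequence $s_n\in S$ which has every point of $S$ as a cluster point. Since $s_n\notin\Int\widehat K_n$, the open set $D\smallsetminus\widehat K_n$ meets every neighborhood of $s_n$. Since $S$ is nowhere dense, there is a point
$$
z_n\in D\smallsetminus(\widehat K_n\cup S)
$$
at distance less than $1/n$ from $s_n$. Take $h\in\OO(D)$ with $h(z_n)=1$ and $\max_{K_n}|h|<1$. For large $k$, the function $g_n:=2h^k$ satisfies
\begin{equation}\label{eq-g}
g_n(z_n)=2,\qquad |g_n|\leqslant 1/n\ \mbox{ on }\widehat K_n\,.
\end{equation}

Cover $E$ by non-empty compact pluripolar sets $L_1\subset L_2\subset\ldots$ and choose $\varepsilon_n>0$ such that
$$
\varepsilon_n\cdot\max_{C_n}|g_n|\cdot\max_{w\in L_n}|w_1|\leqslant 1/2\,.
$$
Apply Lemma~\ref{lemma-siciak} to $L_n$ and $\varepsilon_n$ to get pairs $(P_n,d_n)$ with $d_1\geqslant 1$ and $d_{n+1}>2d_n$. Put $Q_n:=w_1^{d_n}P_n$. The degrees of the monomials in $Q_n$ lie in the interval $[d_n,2d_n]$, and these intervals are pairwise disjoint. A polynomial attains its maximum modulus over the unit polydisc on the unit torus, so $\max_{|w|\leqslant 1}|Q_n|=1$. Bernstein's inequality on complex lines through the origin then gives $|Q_n(w)|\leqslant R^{2d_n}$ for $|w|\leqslant R$, $R\geqslant 1$. Define
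$$
f(z,w):=\sum_{n\geqslant 1}g_n(z)^{d_n}Q_n(w),\qquad (z,w)\in D\times\C^q\,.
$$

If $z\in\widehat K_m$, $|w|\leqslant R$, and $n\geqslant m$, then the $n$-th term has modulus at most $(R^2/n)^{d_n}$. By~\eqref{eq-osgood}, it follows that $f(z,\cdot)$ is entire for every $z\in D$, and that $f$ is holomorphic on $(D\smallsetminus S)\times\C^q$. If $z\in C_m$, $w\in L_m$, and $n\geqslant m$, then the $n$-th term has modulus at most $2^{-d_n}$. Hence $f(\cdot,w)\in\OO(D)$ for every $w\in E$. Thus $f$ restricts to an element of $\Hc(D,G,E)$ with $S(f)\subset S$.

It remains to prove the last assertion of~$(ii)$, which also implies that $S\subset S(f)$. Suppose that a function
$$
\sum_\alpha c_\alpha(z)(w-b)^\alpha\,,
$$
holomorphic near a point $(s,b)\in S\times G$, coincides with $f$ when $z\notin S$. By Cauchy's estimates, there are $r>0$ and $A$ such that the plurisubharmonic functions $u_\alpha:=|\alpha|^{-1}\log|c_\alpha|$, $\alpha\ne0$, are at most $A$ on the Euclidean ball $B(s,3r)$. Here $|\alpha|$ is the total degree, and we allow $u_\alpha\equiv-\infty$. For $z\notin S$, we have $u_\alpha(z)\to-\infty$ as $|\alpha|\to\infty$, because $f(z,\cdot)$ is entire. For any $z\in B(s,r)$, the mean value inequality on $B(z,2r)\supset B(s,r)$ gives
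$$
u_\alpha(z)-A\leqslant\frac{1}{\operatorname{vol}B(0,2r)}\int_{B(s,r)\smallsetminus S}(u_\alpha-A)\,.
$$
The domain of integration is a non-empty open set, so the right hand side tends to $-\infty$ by Fatou's lemma. Therefore $u_\alpha\to-\infty$ uniformly on $B(s,r)$, and there is $M$ such that
$$
|f(z,w)|\leqslant M\quad\mbox{for all}\quad z\in B(s,r)\smallsetminus S,\quad |w|\leqslant 2\,.
$$
For these $z$, the homogeneous part of degree $k$ of $f(z,\cdot)$ is bounded by $2^{-k}M$ on the unit polydisc. The sum of the parts with $d_n\leqslant k\leqslant 2d_n$ equals $g_n(z)^{d_n}Q_n$, whence $|g_n(z)|^{d_n}\leqslant 2M$. However, $z_n\in B(s,r)\smallsetminus S$ for infinitely many $n$, and $g_n(z_n)=2$. This is a contradiction.
\end{proof}

\begin{rmk}\label{rmk-osgood}
Osgood sets are exactly the sets of points near which a pointwise convergent sequence in $\OO(D)$ fails to converge uniformly; these were first studied in~\cite{Osg}. Indeed, the functions in~\eqref{eq-g} form such a sequence for a given non-empty $S$. Conversely, given a pointwise convergent sequence $h_j$, put $K_n:=C_n\cap\{\sup_j|h_j|\leqslant n\}$ and apply Vitali's theorem on $\Int\widehat K_n$.
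\end{rmk}

\section{Case $(iii)$}\label{sect-iii}

The maximum principle in $z$ is available only for $w\in E$. To transfer it to other values of $w$, we regard $f$ as a vector-valued function of $z$ and test it on a separating family of functionals, as in~\cite{AN}.

\begin{proof}[Proof of Theorem~\ref{theor-main}(iii)]
Choose $G'\Subset G$ as in the definition of a determining set. Let $H$ be the Hilbert space of square integrable holomorphic functions on $G'$, and let $k_w\in H$ represent evaluation at $w\in G'$. The linear span $W$ of the vectors $k_w$, $w\in E\cap G'$, is dense in $H$, since a function orthogonal to $W$ vanishes on $E\cap G'$.

Put $\Phi(z):=f(z,\cdot)|_{G'}\in H$. For $\varphi\in W$, the function $z\mapsto\langle\Phi(z),\varphi\rangle$ is a finite linear combination of functions $f(\cdot,w)$, $w\in E$, and so it is holomorphic on $D$. By density,
\begin{equation}\label{eq-norm}
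\|\Phi(z)\|=\sup\{|\langle\Phi(z),\varphi\rangle|:\ \varphi\in W,\ \|\varphi\|\leqslant 1\}\,.
\end{equation}
In particular, $\|\Phi\|$ is lower semicontinuous. Thus
$$
K_n:=\{z\in C_n:\ \|\Phi(z)\|\leqslant n\}
$$
is an increasing sequence of compact sets with union $D$. By~\eqref{eq-norm}, we also have $\|\Phi\|\leqslant n$ on $\widehat K_n$.

Let $U$ be an open ball in $\widehat K_n$ and let $w\in G'$. Choose $\varphi_j\in W$ tending to $k_w$. Then
$$
|f(z,w)-\langle\Phi(z),\varphi_j\rangle|\leqslant n\,\|k_w-\varphi_j\|,\qquad z\in U\,,
$$
so $f(\cdot,w)$ is holomorphic on $U$. By Theorem~\ref{theor-terada} applied to the set $G'$, the function $f$ is holomorphic on $U\times G$. Hence $\Int\widehat K_n\subset D\smallsetminus S(f)$.

Conversely, if $z\notin S(f)$, then $f$ is bounded on the product of a neighborhood of $z$ with $G'$. Therefore $z\in\Int K_n$ for large $n$. We have verified~\eqref{eq-osgood} for $S(f)$.
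\end{proof}

\section{Plane domains}\label{sect-plane}

In this section $p=1$. Sets of non-uniform convergence in the plane were described by Hartogs and Rosenthal~\cite{HR} and by Lavrentiev~\cite{Lav}. In view of Remark~\ref{rmk-osgood}, Proposition~\ref{prop-plane} below is a version of their results. We give a proof in the form we need.

Let $\PP^1$ be the Riemann sphere. For a compact set $K\subset D$, the hull $\widehat K$ is the union of $K$ and those components of $\PP^1\smallsetminus K$ that lie in $D$,~\cite[Sec. 1.3]{Hor}. It is compact and its boundary lies in $K$. We also use two classical topological facts, see~\cite{Bur}. By Janiszewski's theorem, if neither of two disjoint compact sets in $\PP^1$ separates two given points, then their union does not separate them. By \v{S}ura-Bura's theorem, a compact component of a locally compact Hausdorff space is contained in a compact open subset.

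\begin{lemma}\label{lemma-union}
Let $A_0,\ldots,A_m\subset D$ be pairwise disjoint compact sets with union $K$. Suppose that each of $A_1,\ldots,A_m$ lies in a closed disc contained in $D$. Then $\Int\widehat K=\bigcup_i\Int\widehat A_i$.
\end{lemma}
\begin{proof}
Let $z\in D$ lie outside all $\widehat A_i$. There is a point $a\in\PP^1\smallsetminus D$ which is not separated from $z$ by $A_0$. For $i\geqslant 1$, the set $\PP^1\smallsetminus D$ lies in a single component of $\PP^1\smallsetminus A_i$, and this component contains $z$. By Janiszewski's theorem and induction, $K$ does not separate $z$ from $a$. Thus $\widehat K=\bigcup_i\widehat A_i$.

Suppose that $z\in\Int\widehat K$ lies in no $\Int\widehat A_i$. Whenever $z\in\widehat A_i$, we then have $z\in\partial\widehat A_i\subset A_i$, so this happens for exactly one $i$. The sets $\widehat K$ and $\widehat A_i$ coincide near $z$, whence $z\in\Int\widehat A_i$, a contradiction.
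\end{proof}

\begin{prop}\label{prop-plane}
A closed subset $S$ of a domain $D\subset\C$ is an Osgood set if and only if the following conditions hold:
\begin{itemize}
\item[(a)]
$S$ has no compact connected component;
\item[(b)]
every non-empty closed set $F\subset S$ meets an open disc $B\Subset D$ such that the interior of the hull of $F\cap\overline B$ is disjoint from $S$.
\end{itemize}
\end{prop}
\begin{proof}
Assume~\eqref{eq-osgood}. If $S$ has a compact component, then it has a non-empty compact relatively open subset. A small neighborhood $V\Subset D$ of this subset satisfies $\partial V\cap S=\varnothing$. By compactness, $\partial V\subset\widehat K_n$ for some $n$. The maximum principle gives $V\subset\widehat K_n$, which contradicts~\eqref{eq-osgood}. This proves~$(a)$. Given $F$ as in~$(b)$, Baire's theorem provides $n$ and a disc $B\Subset D$ meeting $F$ with $F\cap\overline B\subset K_n$. This proves~$(b)$.

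Assume now~$(a)$ and~$(b)$. Define closed sets $F_\alpha$ by transfinite recursion. Put $F_0:=S$. If $F_\alpha\ne\varnothing$, choose a disc $B_\alpha$ for $F_\alpha$ as in~$(b)$ and put $F_{\alpha+1}:=F_\alpha\smallsetminus B_\alpha$. At limit ordinals take intersections. The sets decrease strictly and $D$ has a countable base, so $F_\alpha$ is empty for some countable $\alpha$. Thus $S$ is the disjoint union of countably many $\sigma$-compact sets $F_\alpha\cap B_\alpha$. List them as $Y_1,Y_2,\ldots$, adding empty sets if necessary, and put $Y_0:=D\smallsetminus S$.

Write each $Y_i$ as an increasing union of compact sets $A_{i,n}$, $n\geqslant 1$, in such a way that the interiors of $A_{0,n}$ cover $Y_0$. For $i\geqslant 1$, the set $\Int\widehat A_{i,n}$ is disjoint from $S$ by the choice of the discs. The set $\widehat A_{0,n}$ is disjoint from $S$ as well. Otherwise, some component of $\PP^1\smallsetminus A_{0,n}$ contained in $D$ would cut out a non-empty compact relatively open subset of $S$, contrary to~$(a)$. By Lemma~\ref{lemma-union}, the sets $K_n:=A_{0,n}\cup\ldots\cup A_{n,n}$ satisfy~\eqref{eq-osgood}.
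\end{proof}

\begin{corol}\label{cor-plane}
Let $D,G\subset\C$ be domains and let $E\subset G$. Then the singular sets of functions in $\Hc(D,G,E)$ are precisely the following:
\begin{itemize}
\item[(1)]
all closed subsets of $D$, if $E$ has no limit point in $G$;
\item[(2)]
the closed sets satisfying~$(a)$ and~$(b)$, if $E$ has a limit point in $G$ and lies in a countable union of compact sets of logarithmic capacity zero;
\item[(3)]
the empty set, in all other cases.
\end{itemize}
\end{corol}
\begin{proof}
In case~(1), Weierstrass' theorem gives a non-zero $h\in\OO(G)$ vanishing on $E$. Given a closed set $S$, let $\chi$ be the indicator function of an at most countable dense subset of $S$. Then $f(z,w):=\chi(z)h(w)$ belongs to $\Hc(D,G,E)$ and $S(f)=S$. The other cases follow from Theorem~\ref{theor-main} and Proposition~\ref{prop-plane}.
\end{proof}

\section{Counterexample}

From now on $D$ and $G$ are the unit disc. The next theorem contradicts~\cite[Theor. 3]{IR}, as well as the result of~\cite{AR} quoted in~\cite[Theor. 2]{IR}.

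\begin{theor}\label{theor-carpet}
There is a closed nowhere dense set $S\subset D$ such that $S\cup\partial D$ is path-connected, but $S\ne S(f)$ for every $E$ with a limit point in $G$ and every $f\in\Hc(D,G,E)$.
\end{theor}
\begin{proof}
Let $\Sigma$ be the Sierpi\'nski carpet built on the square $[-1,1]^2$, and put $S:=\Sigma\cap D$. The carpet is compact, nowhere dense, path-connected, and not contained in $D$. Hence every point of $S$ is joined to $\partial D$ by a path in $S\cup\partial D$.

An open disc $B\Subset D$ that meets $S$ contains one of the closed squares $Q$ retained at some step of the construction of $\Sigma$. Since $\partial Q\subset S$, the hull of $S\cap\overline B$ contains $Q$. The interior of $Q$ meets $S$, so condition~$(b)$ fails for $F=S$. It remains to apply Proposition~\ref{prop-plane} and Theorem~\ref{theor-main}$(iii)$.
\end{proof}

Condition~$(b)$ involves all closed subsets of $S$, and one may ask for a simpler criterion. Equip the set of closed subsets of $D$ with the Effros Borel structure, generated by the families $\{S: S\cap V\ne\varnothing\}$ with $V\subset D$ open,~\cite[Sec. 12.C]{Kec}.

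\begin{prop}\label{prop-borel}
Let $E$ be as in case~(2) of Corollary~\ref{cor-plane}. Then the family of singular sets of functions in $\Hc(D,G,E)$ is not Borel.
\end{prop}
\begin{proof}
Choose a map $\pi\colon\N\to\N$ and angles $\theta_j$, $j\in\N$, such that for each $i\in\N$, the angles $\theta_j$ with $\pi(j)=i$ are dense in the circle. To each finite sequence $u$ of natural numbers attach a closed disc $\Delta_u$ as follows. Put $\Delta_\varnothing:=\overline D$. If $\Delta_u$ has radius $r$, let $\Delta_{uj}$ be the disc of radius $2^{-j-1}r$ internally tangent to $\Delta_u$ at the boundary point with angle $\theta_j$. We apply $\pi$ to sequences termwise. For a tree $T$ on $\N$, put
$$
Z_T:=\bigcup_{\pi(u)\in T}\partial\Delta_u,\qquad S_T:=D\cap\overline{Z_T}\,.
$$
An open set $V\subset D$ meets $S_T$ if and only if it meets one of these circles, so the map $T\mapsto S_T$ is Borel. The set of well-founded trees, that is, trees with no infinite branch, is not Borel,~\cite[Sec. 27.A]{Kec}. Thus it suffices to show that $S_T$ satisfies~$(a)$ and~$(b)$ if and only if $T$ is well-founded.

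Let $T$ be well-founded. Then so is the tree $\pi^{-1}(T)$. By induction on the rank of a node $u$ in this tree, the union of the circles attached to $u$ and its descendants is compact. Indeed, the corresponding union for a child $uj$ is a compact subset of $\Delta_{uj}$, and the discs $\Delta_{uj}$ touch $\partial\Delta_u$ and have radii tending to zero. Hence $Z_T$ is compact and $S_T=D\cap Z_T$. Every point of $S_T$ is joined to $\partial D$ along finitely many tangent circles, which gives~$(a)$. By Baire's theorem, any non-empty closed set $F\subset S_T$ meets a disc $B\Subset D$ such that $F\cap\overline B$ lies in a proper closed arc of a single circle. Such an arc is its own hull and has empty interior, which gives~$(b)$.

Let now $T$ have an infinite branch $\beta$. Call $u$ good if $\pi(u)$ is an initial segment of $\beta$. Let $F\subset S_T$ be the intersection of $D$ with the closure of the union of the circles $\partial\Delta_u$ for good $u$; it is non-empty. An open disc $B\Subset D$ that meets $F$ meets $\partial\Delta_u$ for some good $u$. By the choice of the angles, $B$ contains $\Delta_{uj}$ for some good $uj$. Then the hull of $F\cap\overline B$ contains $\Delta_{uj}$. The interior of this disc meets $\partial\Delta_{ujk}\subset S_T$ for any good $ujk$, so~$(b)$ fails.
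\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} W.\,Arendt, N.\,Nikolski, {\it Vector-valued holomorphic functions revisited}, Math. Z. {\bf 234} (2000), 777--805.

\bibitem{AR} A.\,A.\,Atamuratov, K.\,K.\,Rasulov, {\it On Shimoda's theorem}, Vestn. Udmurt. Univ. Mat. Mekh. Komp. Nauki {\bf 33} (2023), 17--31.

\bibitem{Bur} R.\,B.\,Burckel, {\it An introduction to classical complex analysis}, Vol.~1, Birkh\"auser, 1979.

\bibitem{Har} F.\,Hartogs, {\it Zur Theorie der analytischen Funktionen mehrerer unabh\"angiger Ver\"anderlichen}, Math. Ann. {\bf 62} (1906), 1--88.

\bibitem{HR} F.\,Hartogs, A.\,Rosenthal, {\it \"Uber Folgen analytischer Funktionen}, Math. Ann. {\bf 100} (1928), 212--263.

\bibitem{Hor} L.\,H\"ormander, {\it An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{Huk} M.\,Hukuhara, {\it L'extension du th\'eor\`eme d'Osgood et de Hartogs}, Kans\^u-h\^oteisiki oyobi \^Oy\^o-kaiseki (1930), 48--49.

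\bibitem{IR} S.\,Imomkulov, K.\,Rasulov, {\it On the converse of Shimoda's theorem}, arXiv:2610.40381.

\bibitem{JP} M.\,Jarnicki, P.\,Pflug, {\it Separately analytic functions}, European Mathematical Society, 2011.

\bibitem{Kec} A.\,S.\,Kechris, {\it Classical descriptive set theory}, Springer, 1995.

\bibitem{Kli} M.\,Klimek, {\it Pluripotential theory}, Oxford University Press, 1991.

\bibitem{Lav} M.\,Lavrentieff, {\it Sur les fonctions d'une variable complexe repr\'esentables par des s\'eries de polynomes}, Hermann, 1936.

\bibitem{Lel} P.\,Lelong, {\it On a problem of M.\,A.\,Zorn}, Proc. Amer. Math. Soc. {\bf 2} (1951), 11--19.

\bibitem{Osg} W.\,F.\,Osgood, {\it Note on the functions defined by infinite series whose terms are analytic functions of a complex variable}, Ann. of Math. {\bf 3} (1901), 25--34.

\bibitem{Shi} I.\,Shimoda, {\it Notes on the functions of two complex variables}, J. Gakugei Tokushima Univ. {\bf 8} (1957), 1--3.

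\bibitem{Ter1} T.\,Terada, {\it Sur une certaine condition sous laquelle une fonction de plusieurs variables complexes est holomorphe}, Publ. Res. Inst. Math. Sci. {\bf 2} (1966/67), 383--396.

\bibitem{Ter2} T.\,Terada, {\it Analyticit\'es relatives \`a chaque variable}, J. Math. Kyoto Univ. {\bf 12} (1972), 263--296.

\end{thebibliography}

\end{document}
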